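\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D^{1,2}}
\newcommand{\cL}{\mathcal L^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega_{\mathsf n}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\h}{\widehat}

\begin{document}

\title[A short proof of stability for a FSI problem]{A short proof of the stability of equilibria\\ for a fluid-solid interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigid body held by an undamped spring is placed in the uniform stream of a viscous liquid that fills its three-dimensional exterior. Bonheure, Galdi and Gazzola proved that an equilibrium of this system is asymptotically stable if the Reynolds number $\lambda$ lies below a variational threshold $\lambda_2$. We give a short proof of their theorem, with no approximation of the domain, no compactness argument and no large-time estimate of the pressure. We then show that $\lambda_2$ is in fact always zero, so that the hypothesis is never met. Our proof does not rely on this fact: after a correction of the energy, it gives the same conclusion for all sufficiently small $\lambda$, with no assumption on the equilibrium.

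\smallskip\noindent
{\bf Primary AMS code.} 76D05, 74F10, 35B35, 76D03
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spring-mounted rigid body in a viscous stream is a standard model for flow-induced oscillations. The first question about it is whether a slightly disturbed equilibrium is eventually restored. When the liquid fills the exterior of the body there are two obstacles. The Poincar\'e inequality fails, and the energy balance contains no dissipation for the elongation of the spring.

Bonheure, Galdi and Gazzola answered the question in \cite[Theorem 8]{BGG}; an earlier version is in \cite[Section 4]{Ga22}. If the Reynolds number $\lambda$ is below a threshold $\lambda_2$, then small perturbations give rise to unique global strong solutions, and these decay. The proof extends the invading domains method of Galdi and Silvestre \cite{GS}. It uses an eigenfunction basis on each truncated domain, three Galerkin estimates uniform in the truncation, a nonlinear Gronwall lemma and two passages to the limit. A second round of estimates shows that the acceleration, the second derivatives of the velocity and the pressure gradient are square integrable in time. The decay of the elongation is then read off from the trace of the stress. We know of no other proof.

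For a body without a spring, decay to rest is studied in \cite{EMT,Ga23}. Hishida \cite{Hi} proved the stability of small motions of a ball without a spring, including motions with a wake, by means of $L^q$--$L^r$ estimates.

Our purpose is to prove the stability theorem of \cite{BGG}, stated below as Theorem \ref{th:main}, by simpler means. We work on the exterior domain from the start and write the problem as $\dot U+\Lambda U=F(U)$, with $\Lambda$ self-adjoint. Two observations then suffice.
\begin{itemize}
\item Expanding the square of $\dot U+\Lambda U$ gives one identity. It yields local existence, uniqueness, the control of the gradient by the energy and, together with the energy inequality, the decay of the gradient.
\item Testing the equations with three fixed fields over a unit time interval bounds the elongation $\chi$ by the velocity $u$:
\[
|\chi(t)|\le C\max_{t\le s\le t+1}\|\nabla u(s)\|_2 .
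\]
So the decay of $\chi$, singled out in \cite{BGG} as the main difficulty, needs no higher-order estimate of its own.
\end{itemize}
From the theory of viscous flow this proof borrows only the density of smooth solenoidal fields and the $W^{2,2}$-regularity of the steady Stokes problem.

It is left open in \cite{BGG} which equilibria have $\lambda_2>0$. Proposition \ref{pr:zero} shows that none has. Strictly speaking, this is a second proof of Theorem \ref{th:main}, but one that says nothing about stability. The direct proof is independent of it, and uses the hypothesis only to obtain an energy bound. In Theorem \ref{th:small} we obtain that bound for all small $\lambda$, so the direct proof does apply to actual equilibria. We have not found these two statements in the literature. The bifurcation results of \cite{BGG} do not involve $\lambda_2$ and are not discussed here.

Several ingredients are borrowed. The spaces and the energy identity are those of \cite{BGG}. Treating liquid and body by one self-adjoint operator and a fixed point goes back to Takahashi and Tucsnak \cite{TT}; see also \cite{CT}. The decay of the gradient uses a one-sided form of Barbalat's lemma. A solenoidal extension of the displacement is used to perturb the energy, as one does for damped wave equations, in the works \cite{MM,BGP} on periodic motions; our fixed test fields are a form of that device. Proposition \ref{pr:zero} is a counterpart of Finn's theorem \cite{Fi} that the wake of a towed body has infinite kinetic energy. The link between $\lambda_2$ and square integrability is pointed out in \cite[Remark 4]{BGG}, and the anisotropic scaling that we use appears, for another purpose, in \cite[Lemma 12]{BGG}.

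Section \ref{sec:form} states the equations and Section \ref{sec:frame} puts them in abstract form. Theorem \ref{th:main} is proved in Section \ref{sec:stab}. Sections \ref{sec:zero} and \ref{sec:small} contain the two complements, which that proof does not use.

\section{Formulation of the Problem}\label{sec:form}

The body occupies the closure $\Omega_0$ of a bounded domain of class $C^2$, and the liquid occupies the exterior domain $\Omega=\R^3\setminus\Omega_0$. We use the body-fixed frame and the dimensionless variables of \cite[Section 2]{BGG}. The parameters are the Reynolds number $\lambda>0$, the natural frequency $\om>0$ of the spring and the mass ratio $\varpi>0$. The stress tensor is $\mathbb T(u,p)=2\mathbb D(u)-p\,\mathbb I$, where $\mathbb D(u)$ is the symmetric part of $\nabla u$. The unit normal $n$ on $\partial\Omega$ points into the body.

An \emph{equilibrium} is a solution $(u_0,p_0,\chi_0)$ of
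\begin{equation}\label{eq:steady}
\begin{gathered}
-\Delta u_0+\nabla p_0=\lambda\,(e_1-u_0)\cdot\nabla u_0,\qquad \Div u_0=0\quad\text{in }\Omega,\\
u_0=e_1\ \text{ on }\partial\Omega,\qquad
\om^2\chi_0+\varpi\int_{\partial\Omega}\mathbb T(u_0,p_0)\cdot n=0,
\end{gathered}
\end{equation}
such that
\begin{equation}\label{eq:summ}
u_0\in L^q(\Omega)\ \text{ for all }q\in(2,\infty],\qquad \nabla u_0,\ p_0\in W^{1,2}(\Omega).
\end{equation}
The equilibria considered in \cite{BGG} belong to this class. In fact, for every $\lambda>0$ there is a solution of \eqref{eq:steady} that vanishes at infinity and has finite Dirichlet integral, and every such solution satisfies \eqref{eq:summ} after a constant is added to $p_0$; see \cite[Chapter X, in particular Theorem X.6.4]{Gab}.

A perturbation $(u,p,\chi)$ of an equilibrium obeys, for $t>0$,
\begin{equation}\label{eq:pert}
\begin{gathered}
\partial_tu-\Delta u+\nabla p=\lambda\big[(e_1-u_0)\cdot\nabla u+(\dot\chi-u)\cdot\nabla u_0\pm(\dot\chi-u)\cdot\nabla u\big]\quad\text{in }\Omega,\\
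\Div u=0\ \text{ in }\Omega,\qquad u=\dot\chi\ \text{ on }\partial\Omega,\qquad
\ddot\chi+\om^2\chi+\varpi\int_{\partial\Omega}\mathbb T(u,p)\cdot n=0,\\
u(0)=u^0,\qquad\chi(0)=\chi^0,\qquad\dot\chi(0)=\chi^1 .
\end{gathered}
\end{equation}
Subtracting \eqref{eq:steady} from the equations of motion gives the plus sign, while the minus sign is printed in \cite{BGG}. Everything below holds for either choice. The datum $u^0\in W^{1,2}(\Omega)$ is always solenoidal and equal to $\chi^1$ on $\partial\Omega$, as the solution class \eqref{eq:class} requires.

\section{Functional framework}\label{sec:frame}

\subsection{Notations and Functional Spaces}
The symbols $(\cdot,\cdot)$, $\|\cdot\|_q$ and $\|\cdot\|_{m,2}$ refer to $L^2(\Omega)$, $L^q(\Omega)$ and $W^{m,2}(\Omega)$. We write $p\in D^{1,2}(\Omega)$ if $\nabla p\in L^2(\Omega)$. If a field $u$ on $\R^3$ is constant on $\Omega_0$, we call this constant $\h u$. Set
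\begin{align*}
\cL&=\{u\in L^2(\R^3):\ u\text{ is constant on }\Omega_0\},\qquad \langle u,v\rangle=(u,v)+\varpi^{-1}\h u\cdot\h v,\\
\cD&=\{u\in L^6(\R^3):\ \nabla u\in L^2(\R^3),\ \Div u=0,\ u\text{ is constant on }\Omega_0\},\\
V&=\cD\cap\cL,\qquad \|u\|_V^2=\langle u,u\rangle+\|\nabla u\|_2^2 .
\end{align*}
The norm of $\cD$ is $\|\nabla u\|_2$, and $H$ denotes the closure of $V$ in $\cL$. Velocity fields are extended to $\Omega_0$ by their boundary value. Thus $u^0\in V$, and $u_0\in\cD$ with $\h u_0=e_1$.

Let $\cC$ be the set of solenoidal fields in $C_0^\infty(\R^3)$ that are constant near $\Omega_0$, and let $\cC_0=\{v\in\cC:\h v=0\}$. Fix $\eta\in C_0^\infty(\R^3)$ equal to $1$ near $\Omega_0$, and put
\[
\varphi_j=\tfrac12\curl(\eta\,e_j\times x)\in\cC,\qquad\text{so that }\ \h\varphi_j=e_j\quad(j=1,2,3).
\]
The Sobolev inequality in $\R^3$ gives
\begin{equation}\label{eq:sob}
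\|u\|_6+|\h u|+|\langle u,\varphi_j\rangle|\le C\|\nabla u\|_2\qquad(u\in\cD).
\end{equation}

\subsection{Basic Properties}
We use two textbook facts about exterior domains of class $C^2$.
\begin{itemize}
\item[(A)] $\cC_0$ is dense in $\{v\in V:\h v=0\}$ and in $\{v\in\cD:\h v=0\}$ \cite[Sections III.4 and III.5]{Gab}. Subtracting $\sum_j\h v_j\varphi_j$ from $v$, we see that $\cC$ is dense in $V$ and in $\cD$.
\item[(B)] Let $w\in V$ with $\h w=0$, let $g\in L^2(\Omega)$, and suppose that $(\nabla w,\nabla v)=(g,v)$ for all $v\in\cC_0$. Then $-\Delta w+\nabla p=g$ in $\Omega$ for some $p$, and $\|w\|_{2,2}+\|\nabla p\|_2\le C(\|g\|_2+\|w\|_{1,2})$ \cite[Theorem III.2.1.1]{So}.
\end{itemize}

\begin{lem}\label{le:stokes}
Let $u\in V$ and $f\in\cL$. Then $(\nabla u,\nabla v)=\langle f,v\rangle$ for all $v\in V$ if and only if $u\in W^{2,2}(\Omega)$ and, for some $p\in D^{1,2}(\Omega)$,
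\[
-\Delta u+\nabla p=f\ \text{ in }\Omega,\qquad \varpi\int_{\partial\Omega}\mathbb T(u,p)\cdot n=\h f .
\]
In that case $\|u\|_{2,2}\le C(\|f\|_2+\|u\|_V)$.
\end{lem}

\begin{proof}
For $u\in V\cap W^{2,2}(\Omega)$, $p\in D^{1,2}(\Omega)$ and $v\in\cC$, integration by parts gives
\[
(-\Delta u+\nabla p,v)+\h v\cdot\int_{\partial\Omega}\mathbb T(u,p)\cdot n=2(\mathbb D(u),\mathbb D(v))=(\nabla u,\nabla v).
\]
With (A), this proves the ``if'' part. Conversely, (B) applied to $u-\sum_j\h u_j\varphi_j$ gives the equation in $\Omega$ and the estimate. The formula above with $v=\varphi_j$ then identifies $\h f$.
\end{proof}

For $w,z\in\cD$ put $B(w,z)=(\h w-w)\cdot\nabla z$. The bracket in \eqref{eq:pert} is
\[
N(u)=B(u_0,u)+B(u,u_0)\pm B(u,u).
\]
By H\"older's inequality and \eqref{eq:sob},
\begin{equation}\label{eq:tri}
|(B(w,z),v)|\le\big(|\h w|\,\|v\|_2+\|w\|_6\|v\|_3\big)\|\nabla z\|_2\le C\|\nabla w\|_2\|\nabla z\|_2\|v\|_V\qquad(v\in V).
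\end{equation}
The field $\h w-w$ is solenoidal and vanishes on $\partial\Omega$. Hence
\begin{equation}\label{eq:skew}
(B(w,z),v)=-(B(w,v),z)\quad(v\in\cC),\qquad\qquad (B(w,v),v)=0\quad(v\in V),
\end{equation}
where the second identity follows from the first by (A) and \eqref{eq:tri}.

\subsection{The Evolution Equation}
Let $k=\om^2/\varpi$. For $U=(u,\chi)$ define Hilbert norms on $\mathsf H=H\times\R^3$ and $\mathsf V=V\times\R^3$ by
\[
|U|_0^2=\langle u,u\rangle+k|\chi|^2,\qquad |U|_1^2=|U|_0^2+\|\nabla u\|_2^2 .
\]
Let $\Lambda\ge I$ be the self-adjoint operator in $\mathsf H$ given by $(\Lambda U,W)_0=(U,W)_1$ for all $W\in\mathsf V$, and set $|U|_2=|\Lambda U|_0$. If $\Lambda U=(g,\xi)$, then Lemma \ref{le:stokes} applies with $f=g-u$. Since $W^{2,2}(\Omega)\subset L^\infty(\Omega)$, every $U$ in the domain $\mathsf D[\Lambda]$ satisfies
\begin{equation}\label{eq:dom}
|\h u|+\|u\|_\infty+\|u\|_{2,2}\le C|U|_2,\qquad |U|_1^2=(\Lambda U,U)_0\le|U|_0|U|_2 .
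\end{equation}

We recall the linear theory, valid for any self-adjoint $\Lambda\ge I$. The space
\[
X_T=W^{1,2}(0,T;\mathsf H)\cap L^2(0,T;\mathsf D[\Lambda])
\]
embeds in $C([0,T];\mathsf V)$. For $Z\in X_T$ the function $|Z|_1^2$ is absolutely continuous, with derivative $2(\dot Z,\Lambda Z)_0$. In other words,
\begin{equation}\label{eq:square}
|\dot Z|_0^2+\ddt|Z|_1^2+|Z|_2^2=|\dot Z+\Lambda Z|_0^2 .
\end{equation}
Integration gives
\begin{equation}\label{eq:lin}
\|Z\|_{X_T}^2:=\max_{[0,T]}|Z|_1^2+\int_0^T\big(|\dot Z|_0^2+|Z|_2^2\big)\le2|Z(0)|_1^2+2\int_0^T|\dot Z+\Lambda Z|_0^2 .
\end{equation}
Moreover, there is exactly one $Z\in X_T$ with prescribed $Z(0)\in\mathsf V$ and $\dot Z+\Lambda Z\in L^2(0,T;\mathsf H)$. These facts are clear for bounded $\Lambda$. The general case follows by applying the spectral projection of $\Lambda$ for $[1,m]$ and letting $m\to\infty$.

As in \cite{BGG}, we look for solutions of \eqref{eq:pert} in the class
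\begin{equation}\label{eq:class}
\begin{gathered}
u\in C([0,T];\cD)\cap L^2(0,T;W^{2,2}(\Omega))\cap W^{1,2}(0,T;\cL),\\
p\in L^2(0,T;D^{1,2}(\Omega)),\qquad\chi\in W^{2,2}(0,T),
\end{gathered}
\end{equation}
where $p$ is determined up to a function of time. Apply Lemma \ref{le:stokes} with $f=\lambda N(u)-\partial_tu$ in $\Omega$ and $\h f=-\ddot\chi-\om^2\chi$. It shows that the equations in \eqref{eq:pert} are equivalent to
\begin{equation}\label{eq:weak}
\langle\dot u,v\rangle+(\nabla u,\nabla v)+k\chi\cdot\h v=\lambda(N(u),v)\quad\text{for all }v\in V,\qquad\dot\chi=\h u,
\end{equation}
for a.e.\ $t$. Define $F(U)\in\mathsf H$ by
\[
(F(U),W)_0=(U,W)_0+\lambda(N(u),v)-k\chi\cdot\h v+k\,\h u\cdot\xi\qquad\text{for all }W=(v,\xi)\in\mathsf H .
\]
Then \eqref{eq:weak}, with the initial conditions, reads
\begin{equation}\label{eq:abs}
\dot U+\Lambda U=F(U),\qquad U(0)=U^0:=(u^0,\chi^0).
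\end{equation}
The terms of $N$ are estimated by
\begin{equation}\label{eq:B}
\|B(w,z)\|_2\le(|\h w|+\|w\|_\infty)\|\nabla z\|_2,\qquad
\|B(z,u_0)\|_2\le|\h z|\,\|\nabla u_0\|_2+\|z\|_6\|\nabla u_0\|_3 .
\end{equation}
So a solution in the class \eqref{eq:class} has $\dot U,F(U)\in L^2(0,T;\mathsf H)$, and hence $U\in X_T$. Conversely, if $U\in X_T$ solves \eqref{eq:abs}, then \eqref{eq:class} follows from \eqref{eq:dom}, $\dot\chi=\h u$ and $\nabla p=f+\Delta u$. Thus \emph{solving \eqref{eq:pert} in the class \eqref{eq:class} is the same as solving \eqref{eq:abs} in $X_T$.}

Finally, $F(0)=0$ and $B(u,u)-B(w,w)=B(u,u-w)+B(u-w,w)$. By \eqref{eq:sob}, \eqref{eq:dom} and \eqref{eq:B} there is $c\ge1$, depending only on $\Omega,\lambda,\om,\varpi$ and $u_0$, such that
\begin{equation}\label{eq:lip}
|F(U)-F(W)|_0\le c\,\big[(1+|U|_2)\,|U-W|_1+|W|_1|U-W|_2\big]\qquad(U,W\in\mathsf D[\Lambda]).
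\end{equation}

\section{Main results on the equilibrium configurations}

\subsection{Asymptotic stability}\label{sec:stab}

\subsubsection{The stability theorem}
The threshold of \cite{BGG} is given by
\begin{equation}\label{eq:l2}
\frac1{\lambda_2}=\sup_{v\in\cC\setminus\{0\}}\frac{((v-\h v)\cdot\nabla v,u_0)}{\|\nabla v\|_2^2}.
\end{equation}
In \cite{BGG} the supremum is taken over $\cD$. We take it over the dense subset $\cC$, where the integral certainly converges. This can only weaken the hypothesis below.

\begin{theo}[Bonheure, Galdi, Gazzola]\label{th:main}
Let $\lambda>0$ and let $(u_0,p_0,\chi_0)$ be an equilibrium with $\lambda_2^{-1}<\infty$ and $\lambda<\lambda_2$. There is $\varepsilon=\varepsilon(\Omega,\lambda,\om,\varpi)>0$ with the following property. Whenever
\[
\|u^0\|_{1,2}+|\chi^0|+|\chi^1|\le\varepsilon,
\]
problem \eqref{eq:pert} has exactly one solution that lies in the class \eqref{eq:class} for all $T>0$, and
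\begin{equation}\label{eq:decay}
\lim_{t\to\infty}\big(\|\nabla u(t)\|_2+\|u(t)\|_6+|\dot\chi(t)|+|\chi(t)|\big)=0 .
\end{equation}
\end{theo}

\begin{rem}\label{re:uniq}
The constants in the proof may depend on $u_0$, because under the hypothesis $u_0$ is determined by $\Omega$ and $\lambda$. Indeed, if $u_0+w$ is the velocity of another equilibrium, then testing the difference of the equations with $w$ gives the classical identity
\begin{equation}\label{eq:diff}
\|\nabla w\|_2^2=\lambda\,(w\cdot\nabla w,u_0).
\end{equation}
By (A) and $u_0\in L^3$, the right side is at most $(\lambda/\lambda_2)\|\nabla w\|_2^2$, so $w=0$. To justify the test, multiply $w$ by $\zeta(x/r)$, where $\zeta$ is smooth, $\zeta(y)=1$ for $|y|\le1$ and $\zeta(y)=0$ for $|y|\ge2$. By \eqref{eq:summ}, the terms containing $\nabla\zeta$ are bounded by $r^{-1}\int_{r<|x|<2r}g$ for a fixed $g\in L^{3/2}(\Omega)$. By H\"older's inequality they vanish as $r\to\infty$.
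\end{rem}

\subsubsection{Two lemmas}
Put $\delta=1/(10c)$, with $c$ from \eqref{eq:lip}. We call a solution $U\in X_T$ of $\dot U+\Lambda U=F(U)$ \emph{small} if $|U|_1\le\delta$ on $[0,T]$. The first lemma holds for every equilibrium.

\begin{lem}\label{le:local}
{\rm(i)} If $|U^0|_1\le\delta/3$, then \eqref{eq:abs} has a small solution on $[0,\delta^2]$.

{\rm(ii)} A small solution is the only solution in $X_T$ with its initial value.

{\rm(iii)} Every small solution satisfies
\begin{equation}\label{eq:grad}
|\dot U|_0^2+\ddt|U|_1^2+|U|_1^2\le5c^4|U|_0^2 .
\end{equation}
\end{lem}

\begin{proof}
(i) Let $T=\delta^2$. For $\|U\|_{X_T}\le\delta$, let $SU\in X_T$ be the solution of $\dot Z+\Lambda Z=F(U)$, $Z(0)=U^0$. By \eqref{eq:lin} and \eqref{eq:lip}, on this ball
\[
\|SU-SW\|_{X_T}\le\sqrt2\,c\,(\sqrt T+2\delta)\|U-W\|_{X_T}\le\tfrac12\|U-W\|_{X_T}.
\]
Also $\|S0\|_{X_T}\le\sqrt2\,|U^0|_1\le\delta/2$. So $S$ is a contraction of the ball into itself.

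(ii) Let $U,W\in X_T$ be solutions, with $W$ small, and let $Z=U-W$. Insert \eqref{eq:lip} in \eqref{eq:square}. Since $2c^2\delta^2\le\frac12$, we get
\begin{equation}\label{eq:Z}
|\dot Z|_0^2+\ddt|Z|_1^2+\tfrac12|Z|_2^2\le2c^2(1+|U|_2)^2|Z|_1^2 .
\end{equation}
As $|U|_2\in L^2(0,T)$, Gronwall's lemma shows that $Z=0$ if $Z(0)=0$.

(iii) Apply \eqref{eq:Z} to the zero solution and the given small solution, now called $U$. Add $|U|_1^2$ to both sides and use \eqref{eq:dom}:
\[
|\dot U|_0^2+\ddt|U|_1^2+|U|_1^2+\tfrac12|U|_2^2\le3c^2|U|_0|U|_2\le5c^4|U|_0^2+\tfrac12|U|_2^2 .\qedhere
\]
\end{proof}

The second lemma is the only step of the proof that involves $\lambda_2$.

\begin{lem}\label{le:energy}
Under the hypothesis of Theorem \ref{th:main} there is $K\ge1$, independent of $T$, such that every small solution satisfies
\begin{equation}\label{eq:E}
|U(t)|_0^2+\int_0^t\|\nabla u\|_2^2\le K|U(0)|_0^2\qquad(0\le t\le T).
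\end{equation}
\end{lem}

\begin{proof}
Taking $v=u$ in \eqref{eq:weak} and using \eqref{eq:skew}, we find
\begin{equation}\label{eq:energy}
\frac12\ddt|U|_0^2+\|\nabla u\|_2^2=\lambda\,(B(u,u_0),u).
\end{equation}
For $v\in\cC$ we have $(B(v,u_0),v)=((v-\h v)\cdot\nabla v,u_0)\le\lambda_2^{-1}\|\nabla v\|_2^2$. The inequality between the outer terms extends to $V$ by (A) and \eqref{eq:tri}. Hence \eqref{eq:E} holds with $K=1+\frac12(1-\lambda/\lambda_2)^{-1}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
\

{\bf Part 1: existence.} Let $M=3c^2\sqrt K$. By \eqref{eq:grad} and \eqref{eq:E}, a small solution of \eqref{eq:abs} satisfies
\begin{equation}\label{eq:bound}
|U(t)|_1^2\le e^{-t}|U^0|_1^2+(1-e^{-t})\,5c^4K|U^0|_0^2\le M^2|U^0|_1^2 .
\end{equation}
Choose $\varepsilon$ so that the assumption on the data implies $M|U^0|_1\le\delta/3$. Lemma \ref{le:local}(i) gives a small solution on $[0,\delta^2]$. If a small solution exists on $[0,T]$, then $|U(T)|_1\le\delta/3$ by \eqref{eq:bound}, and Lemma \ref{le:local}(i) extends it to a small solution on $[0,T+\delta^2]$. So the solution is global and small.

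\smallskip
{\bf Part 2: uniqueness.} This is Lemma \ref{le:local}(ii).

\smallskip
{\bf Part 3: stability.} The function $y=\|\nabla u\|_2^2=|U|_1^2-|U|_0^2$ is in $L^1(0,\infty)$ by \eqref{eq:E}. By \eqref{eq:grad},
\[
\dot y\le\ddt|U|_1^2+|\dot U|_0^2+|U|_0^2\le5c^4\delta^2 .
\]
Multiplying by $2y$ and integrating, we get $y(t)^2\le y(s)^2+10c^4\delta^2\int_s^\infty y$ for $t\ge s$. Let $s\to\infty$ along a sequence on which $y(s)\to0$. It follows that $\|\nabla u(t)\|_2\to0$. By \eqref{eq:sob}, $\|u(t)\|_6$ and $|\dot\chi(t)|=|\h u(t)|$ also tend to $0$.

It remains to treat $\chi$. Since $\|\nabla u\|_2\le1$, \eqref{eq:weak} and \eqref{eq:tri} give
\begin{equation}\label{eq:test}
|\langle\dot u,v\rangle+k\chi\cdot\h v|\le C(\Omega)\,\big(1+\lambda+\lambda\|\nabla u_0\|_2\big)\,\|\nabla u\|_2\|v\|_V\qquad(v\in V).
\end{equation}
Take $v=\varphi_j$, integrate over $(t,t+1)$ and use \eqref{eq:sob}:
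\[
k\,\Big|\int_t^{t+1}\chi_j\Big|\le|\langle u(t+1)-u(t),\varphi_j\rangle|+C\int_t^{t+1}\|\nabla u\|_2\le C\max_{[t,t+1]}\|\nabla u\|_2 .
\]
The value $\chi(t)$ differs from $\int_t^{t+1}\chi$ by at most $\max_{[t,t+1]}|\h u|$. Therefore
\[
|\chi(t)|\le C\max_{[t,t+1]}\|\nabla u\|_2\longrightarrow0,
\]
and \eqref{eq:decay} is proved.\hfill$\square$

\subsection{Vanishing of the Stability Threshold}\label{sec:zero}
The term $(\h v\cdot\nabla v,u_0)$ in \eqref{eq:l2} cannot be controlled by the Dirichlet integral. We see this by using test fields shaped like the wake.

\begin{prop}\label{pr:zero}
For every $\lambda>0$ and every equilibrium, the supremum in \eqref{eq:l2} is $+\infty$. That is, $\lambda_2=0$.
\end{prop}

\begin{proof}
Let $\zeta$ be as in Remark \ref{re:uniq}, and let $R\ge1$ be so large that $\Omega_0\subset\{|x|<R\}$. Put
\begin{gather*}
G_R=\tfrac12x_2^2\,\zeta\Big(\frac{x_1}{R^2},\frac{x_2}R,\frac{x_3}R\Big),\qquad\Phi_R=(\partial_2G_R,-\partial_1G_R,0),\\
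\psi_R=\partial_2\Phi_R,\qquad v_R=\lambda\partial_1\Phi_R-\Delta\Phi_R .
\end{gather*}
The three vector fields are solenoidal, with compact supports of measure at most $CR^4$. For $|x|<R$ we have $\Phi_R=x_2e_1$, $\psi_R=e_1$ and $v_R=0$. The function $G_R$ is $R^2$ times a fixed function of $(x_1/R^2,x_2/R,x_3/R)$. Hence $|\nabla\psi_R|\le CR^{-1}$ and $|\nabla v_R|\le CR^{-2}$, and so
\[
\|\nabla\psi_R\|_4+\|\nabla v_R\|_2\le C,
\]
with $C$ independent of $R$.

Test \eqref{eq:steady} with $u_0-\psi_R$, which is solenoidal and vanishes on $\partial\Omega$. This is justified by the cut-off of Remark \ref{re:uniq}. Moving the derivatives onto $\psi_R$, we obtain
\[
\|\nabla u_0\|_2^2=(\nabla u_0,\nabla\psi_R)+\lambda((e_1-u_0)\cdot\nabla\psi_R,u_0)=(\partial_2v_R,u_0)-\lambda(u_0\cdot\nabla\psi_R,u_0).
\]
The last term is bounded by $\lambda\|\nabla\psi_R\|_4\|u_0\|^2_{L^{8/3}(|x|>R)}$, which tends to $0$ as $R\to\infty$. Thus $(\partial_2v_R,u_0)\to d:=\|\nabla u_0\|_2^2$. Here $d>0$ by \eqref{eq:sob}, because $\h u_0=e_1$.

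Choose $R_1<R_2<\cdots$ so that $(\partial_2v_{R_i},u_0)\ge d/2$ and the supports of $\varphi_2,v_{R_1},v_{R_2},\dots$ are disjoint. The fields
\[
w_m=\varphi_2-m^{-1/2}\sum_{i=1}^mv_{R_i}\in\cC
\]
satisfy $\h w_m=e_2$ and $\|\nabla w_m\|_2\le C$. On the other hand,
\[
((w_m-e_2)\cdot\nabla w_m,u_0)\ge\tfrac12d\sqrt m-|(\partial_2\varphi_2,u_0)|-\|w_m\|_6\|\nabla w_m\|_2\|u_0\|_3\longrightarrow+\infty .\qedhere
\]
\end{proof}

\begin{rem}
Since $\cC\subset\cD$, the same holds for the supremum as defined in \cite{BGG}. The proposition also bears on \cite[Theorem 13]{BGG}, which excludes periodic motions under the assumption $\lambda<\lambda_2$.
\end{rem}

\subsection{Stability at Small Reynolds Number}\label{sec:small}
In \eqref{eq:energy} the term responsible for Proposition \ref{pr:zero} is $\lambda(\dot\chi\cdot\nabla u_0,u)$. Because $\dot\chi$ is a time derivative, its uncontrolled part can be moved into the energy.

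\begin{theo}\label{th:small}
There is $\lambda_0=\lambda_0(\Omega,\om,\varpi)>0$ such that, for $0<\lambda<\lambda_0$, the equilibrium is unique and all the conclusions of Theorem \ref{th:main} hold.
\end{theo}

We need one more classical fact. It is \cite[Theorem VII.7.1]{Gab} with $q=6/5$, combined with the Sobolev inequality $\|\nabla z\|_2\le C\|D^2z\|_{6/5}$.
\begin{itemize}
\item[(C)] For $0<\lambda\le1$, $f\in L^{6/5}(\Omega)$ and $a\in\R^3$, the Oseen problem $-\Delta z-\lambda\partial_1z+\nabla p=f$, $\Div z=0$ in $\Omega$, $z=a$ on $\partial\Omega$, has a solution that depends linearly on $(f,a)$ and satisfies
\[
[z]:=\|\nabla z\|_2+\lambda^{1/2}\|z\|_3\le C_\Omega\,(\|f\|_{6/5}+|a|).
\]
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:small}]
Put $\mu=\lambda^{1/2}\le1$. In this proof $C$ depends only on $\Omega$, $\om$ and $\varpi$.

\smallskip
{\bf Part 1: the equilibrium.} We have $\|\lambda\,w\cdot\nabla z\|_{6/5}\le\mu\,[w]\,[z]$. For small $\mu$, the map that sends $w$ to the solution in (C) with $f=-\lambda\,w\cdot\nabla w$ and $a=e_1$ is therefore a contraction of the ball $[w]\le2C_\Omega$. Its fixed point has finite Dirichlet integral, so by Section \ref{sec:form} it is the velocity $u_0$ of an equilibrium. It satisfies
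\begin{equation}\label{eq:u0}
\|\nabla u_0\|_2+\mu\|u_0\|_3\le C .
\end{equation}
The right side of \eqref{eq:diff} is then at most $C\mu\|\nabla w\|_2^2$. Hence there is no other equilibrium when $\mu$ is small.

\smallskip
{\bf Part 2: the energy bound.} Section \ref{sec:proof} uses the hypothesis of Theorem \ref{th:main} only through \eqref{eq:E}. So it suffices to prove \eqref{eq:E} for small solutions. By the Riesz theorem there are $h_j\in V$ with
\[
(\partial_ju_0,v)=\langle h_j,v\rangle+(\nabla h_j,\nabla v)\quad(v\in V),\qquad\|h_j\|_V\le\|\nabla u_0\|_2\le C .
\]
Integration by parts in $\R^3$ gives $(B(u,u_0),u)=\sum_j\dot\chi_j(\partial_ju_0,u)+(u\cdot\nabla u,u_0)$. Hence \eqref{eq:energy}, \eqref{eq:sob} and \eqref{eq:u0} yield
\begin{equation}\label{eq:en2}
\frac12\ddt|U|_0^2+\|\nabla u\|_2^2\le\mu^2\sum_j\dot\chi_j\langle u,h_j\rangle+C\mu\|\nabla u\|_2^2 .
\end{equation}
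Define
\[
\cE=\tfrac12|U|_0^2+\sum_j\chi_j\langle u,g_j\rangle,\qquad g_j=\mu\varphi_j-\mu^2h_j .
\]
Since $\|g_j\|_V\le C\mu$, we have $\frac14|U|_0^2\le\cE\le|U|_0^2$ for small $\mu$. The derivative of the correction has two parts. By \eqref{eq:sob},
\[
\sum_j\dot\chi_j\langle u,g_j\rangle\le-\mu^2\sum_j\dot\chi_j\langle u,h_j\rangle+C\mu\|\nabla u\|_2^2 .
\]
Inequality \eqref{eq:test} holds for every small solution. With $v=g_j$ and \eqref{eq:u0} it gives
\[
\sum_j\chi_j\langle\dot u,g_j\rangle\le-k\mu|\chi|^2+C\mu^2|\chi|^2+C\mu|\chi|\,\|\nabla u\|_2\le-(k\mu-C\mu^2)|\chi|^2+\tfrac14\|\nabla u\|_2^2 .
\]
When we add these two inequalities to \eqref{eq:en2}, the terms containing $\langle u,h_j\rangle$ cancel:
\[
\dot\cE+\big(\tfrac34-C\mu\big)\|\nabla u\|_2^2+\mu\,(k-C\mu)|\chi|^2\le0 .
\]
For small $\mu$ this gives $\dot\cE+\frac12\|\nabla u\|_2^2\le0$, and \eqref{eq:E} follows with $K=4$.
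\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG} Bonheure, D., Galdi, G.P., Gazzola, F., Stability of equilibria and bifurcations for a fluid-solid interaction problem, {\it J. Differential Equations} {\bf 408}, 324--367 (2024). Statements are numbered as in arXiv:2406.04162

\bibitem{BGP} Bonheure, D., Galdi, G.P., Patriarca, C., Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, arXiv:2504.07716 (2025)

\bibitem{CT} Cumsille, P., Takahashi, T., Wellposedness for the system modelling the motion of a rigid body of arbitrary form in an incompressible viscous fluid, {\it Czechoslovak Math. J.} {\bf 58}, 961--992 (2008)

\bibitem{EMT} Ervedoza, S., Maity, D., Tucsnak, M., Large time behaviour for the motion of a solid in a viscous incompressible fluid, {\it Math. Ann.} {\bf 385}, 631--691 (2023)

\bibitem{Fi} Finn, R., An energy theorem for viscous fluid motions, {\it Arch. Rational Mech. Anal.} {\bf 6}, 371--381 (1960)

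\bibitem{Gab} Galdi, G.P., {\it An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, second edition, Springer, New York (2011)

\bibitem{Ga22} Galdi, G.P., Mathematical analysis of flow-induced oscillations of a spring-mounted body in a Navier-Stokes liquid, arXiv:2207.02358 (2022)

\bibitem{Ga23} Galdi, G.P., Large-time behavior of a rigid body of arbitrary shape in a viscous fluid under the action of prescribed forces and torques, {\it J. Math. Fluid Mech.} {\bf 25} (2023); arXiv:2212.11909

\bibitem{GS} Galdi, G.P., Silvestre, A.L., Strong solutions to the problem of motion of a rigid body in a Navier-Stokes liquid under the action of prescribed forces and torques, {\it Nonlinear Problems in Mathematical Physics and Related Topics I}, Kluwer/Plenum, New York, 121--144 (2002)

\bibitem{Hi} Hishida, T., Stability of time-dependent motions for fluid-rigid ball interaction, arXiv:2309.13127 (2023)

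\bibitem{MM} Mazzone, G., Mohebbi, M., On periodic motions of a harmonic oscillator interacting with incompressible fluids, arXiv:2312.08690 (2023)

\bibitem{So} Sohr, H., {\it The Navier-Stokes Equations. An Elementary Functional Analytic Approach}, Birkh\"auser, Basel (2001)

\bibitem{TT} Takahashi, T., Tucsnak, M., Global strong solutions for the two-dimensional motion of an infinite cylinder in a viscous fluid, {\it J. Math. Fluid Mech.} {\bf 6}, 53--77 (2004)

\end{thebibliography}

\end{document}
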